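# Pseudo-disk graphs have colouring number at most 4ω − 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that n pseudo-disks with clique number ω have at most (ω−1)(2n−ω) intersecting pairs. For ω ≥ 2, we deduce that the largest colouring number of a pseudo-disk graph is exactly 4ω−4. The previous bounds on the colouring and chromatic numbers were about 18.31ω for pseudo-disks, and 6ω−6 for disks and for homothets of a convex body. For the colouring number, the factor 4 is optimal even for round disks.

## 1. Introduction

A family of *pseudo-disks* is a finite family of closed Jordan regions in the plane such that any two boundaries are disjoint or meet in exactly two points, where they cross. Disks, and more generally positive homothets of a convex body, become pseudo-disks after a perturbation that preserves the intersection graph. To see this, make the body slightly larger, smooth and strictly convex, and move the copies generically.

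Write ω and χ for the clique number and chromatic number of the intersection graph. Its *colouring number* col is one plus the largest minimum degree of a subgraph. Greedy colouring gives χ ≤ col, and the same bound holds for list colouring.

### Previous results

- Kim, Kostochka and Nakprasit [8] proved χ ≤ col ≤ 6ω−6 for homothets of a plane convex set. To my knowledge this has remained the best bound on χ for general ω, even for disks (see also [11]).
- Better bounds were known in special cases: 3ω−2 for translates [8], and 4ω−3 for homothets of a parallelogram (see [5]).
- For pseudo-disks, Aloupis et al. [1] proved col ≤ 48ω. Micek and Pinchasi [12] bounded the number of edges by ((3e+1)ω−1)n, which gives col < (6e+2)ω ≈ 18.31ω. They raised the problem of improving this constant, with a view to matching or beating the bound for homothets.

### New results

**Theorem 1.** Suppose n pseudo-disks have clique number ω and E intersecting pairs, of which ν are nested. Then

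$$E+\nu\le(\omega-1)(2n-\omega).$$

For all n ≥ ω ≥ 1, some family of round disks attains equality.

**Theorem 2.** For every ω ≥ 2, the maximum colouring number of a pseudo-disk graph with clique number ω is exactly 4ω−4. In particular, χ ≤ 4ω−4 for disks, for homothets of a plane convex body, and for pseudo-disks.

**Theorem 3.** (a) For ω ≥ 2 and n ≥ 2ω−1, there is a disk graph with n vertices, clique number ω and 2(ω−1)(n−ω) edges. Hence the supremum of the average degree is exactly 4ω−4, both for disks and for pseudo-disks.

(b) The maximum colouring number of a disk graph with clique number ω is (4−o(1))ω.

### Method

The bound 6ω−6 comes from looking at the smallest body, as does the trivial bound on the average degree of a ball packing. Kuperberg and Schramm [9] and Glazyrin [6] beat the latter bound by another strategy. They assign to each pair of balls a quantity that can be estimated *independently of the ratio of their sizes*, and then bound the sum over all pairs globally. In [6] the global bound uses auxiliary caps defined by common tangent planes.

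We follow them in bounding the average degree, and our count of common tangents loosely resembles their sum of cap areas. Two disks of any sizes have four common tangents if they are disjoint, two if their boundaries cross, and none if they are nested. The total is therefore 2n(n−1)−2E−2ν. The main work is a new global estimate: the total is at least 2k(k+1), where k = n−ω.

The proof of this estimate borrows sorting networks and the counting of cusps from the theory of pseudo-triangulations [13, 14]. Lemma 5 is related to Lins's minimax theorem [10], and Lemma 6 to Möbius's theorem on three inflection points. Both lemmas are proved directly.

## 2. The global estimate

A *sweep* of a finite set P is a family of continuous functions $f_p:\mathbb R\to\mathbb R$, for p ∈ P, such that:

- $f_p(\theta+\pi)=-f_p(\theta)$;
- for p ≠ q, there is exactly one θ ∈ [0,π) with $f_p(\theta)=f_q(\theta)$;
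- these times are nonzero, and are distinct for distinct pairs.

It follows that $f_p-f_q$ changes sign at each of its zeros. The model example is $f_p(\theta)=\langle p,(\cos\theta,\sin\theta)\rangle$ for a generic point set in the plane.

Let $P_1,\dots,P_n$ be disjoint subsets of P, each with at least three elements. Put

$$u_i=\max_{p\in P_i}f_p,\qquad l_i=\min_{p\in P_i}f_p .$$

Then $l_i<u_i$ and $u_i(\theta+\pi)=-l_i(\theta)$. We call the graphs of these 2n functions over [0,π] *wires*. The *upper* wire $u_i$ and the *lower* wire $l_i$ are *partners*.

Near a common point, two wires coincide with two functions $f_p$ and $f_q$, so they cross there. No two crossings are simultaneous. In the model example, crossings are common tangents of the polygons conv $P_i$.

Say that i and j *overlap* if the intervals $[l_i(\theta),u_i(\theta)]$ and $[l_j(\theta),u_j(\theta)]$ intersect for every θ.

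**Proposition 4.** Suppose that no ω+1 indices pairwise overlap, and that k = n−ω ≥ 0. Then the wires have at least 2k(k+1) crossings.

We may assume k ≥ 1. At each time, number the positions of the wires from bottom to top as *levels* 1,…,2n. Call ω+1,…,2n−ω the *middle* levels. For a = 1,…,2k, put a token labelled a on level ω+a at time 0. The tokens travel along the wires under the following rules.

- If two middle levels meet at a crossing and the lower token has the smaller label, both tokens follow their wires and so exchange levels. Call this crossing a *swap*.
- Call every other crossing a *bounce*. At a bounce, any token present keeps its level and so changes wire.

The tokens always occupy the middle levels, and each pair of tokens swaps at most once.

**Lemma 5.** At time π the order of the tokens is reversed. Hence there are exactly $\binom{2k}{2}$ swaps.

*Proof.* Otherwise, at time π some token t lies directly below a token with a larger label. Colour tokens 1,…,t black and the others white. Let *gap g* be the space between levels g and g+1. Call a gap *bad* if it has a black token directly below it and a white token directly above it.

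Starting in a bad gap at time π, we trace the graph of a continuous function γ backwards in time, avoiding all crossing points. Consider a crossing of levels h and h+1, and suppose that just after it γ is in a bad gap g. By the rules, g ≠ h.

If the crossing does not exchange a black and a white token, or if g ≠ h±1, then gap g was also bad before the crossing, and γ stays in it. Otherwise gap h was bad just before the crossing. In that case we move γ into gap h slightly before the crossing, passing through one wire.

Now read γ forwards. Each time it meets a wire, either a black token passes from below γ to above it, or a white token passes from above γ to below it. Let U and V count these upward and downward passages. Each token passes at most once. At time π there is still a black token below γ and a white token above it. Therefore

$$U\le t-1,\qquad V\le 2k-t-1.$$

At time 0 the only bad gap is ω+t, so ω+t wires start below γ. The number of wires that end above γ is

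$$2n-(\omega+t)+U-V=\omega+(2k-t)+U-V.$$

Both numbers are at least m := ω+1+U.

Take the m lowest wires at time 0. They start below γ. Their partners are the m highest wires at time π, so the partners end above γ. For an index i represented among these m wires, there are two cases.

- Both $l_i$ and $u_i$ are among them. Then each of these two wires makes an upward passage.
- Only $l_i$ is among them. Then $l_i$ starts below γ and $u_i$ ends above γ. Either one of the two makes an upward passage, or $l_i<\gamma<u_i$ throughout [0,π].

Thus at least m−U = ω+1 indices satisfy $l_i<\gamma<u_i$ throughout [0,π]. These indices pairwise overlap, a contradiction. ∎

**Lemma 6.** There are at least 3k bounces.

*Proof.* Record a sequence of signs along the path of each token. A stretch on an upper wire gets +, and a stretch on a lower wire gets −. A bounce gets + if the token is on the higher of the two levels involved, and − if it is on the lower.

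At a bounce between wires with signs σ and σ′, the two levels record (σ,+,σ′) and (σ′,−,σ). These triples contain exactly two sign changes in total. So each bounce contributes at most two sign changes to the tokens. It suffices to show that each of the 2k tokens has at least three sign changes.

Let y(θ) be the height of a token. By Lemma 5, y(π) = −y(0), and the token ends on the partner of its initial wire. Its number of sign changes is therefore odd. Suppose that this number is one.

Extend y to ℝ by y(θ+π) = −y(θ). The function y is piecewise equal to functions $f_p$. At each *bend*, where it passes from some $f_p$ to another $f_q$, it is locally equal to $\max(f_p,f_q)$ or to $\min(f_p,f_q)$. In (0,π), the bends with sign + are of max type and those with sign − are of min type. There is no bend at 0, and a shift by π exchanges the two types. Since there is only one sign change, there is a generic τ such that all bends in [τ−π,τ] are of max type.

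At such a bend from $f_p$ to $f_q$, the difference $f_q-f_p$ becomes positive. It has no other zero in this interval, so $f_q(\tau)>f_p(\tau)$. Thus the value at τ of the function being followed increases strictly at each bend.

But y(τ) = −y(τ−π), so the first and last functions followed are the same. Hence there are no bends, and the token never bounces. It then stays on one wire, although it must end on that wire's partner. This is a contradiction. ∎

By the two lemmas, there are at least $\binom{2k}{2}+3k=2k(k+1)$ crossings. This proves Proposition 4.

## 3. From pseudo-disks to wires

We work on the sphere ℝ² ∪ {∞}. An *arrangement* is a finite set of simple closed curves, any two of which are disjoint or meet in exactly two points, both crossings. Several curves may pass through one point. The curves through ∞ are called *pseudolines*. Any two of them cross exactly once in ℝ².

**Extension theorem** (Snoeyink and Hershberger [15]; see also [2, §1]). Given an arrangement and three points not all on one of its curves, one can add a curve through the three points so that the result is an arrangement.

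A *configuration* is a finite set P ⊂ ℝ² together with an arrangement consisting of one pseudoline through each pair of points of P, none containing three points of P. We use three standard facts about configurations, or equivalently about uniform acyclic oriented matroids of rank 3 [3, 7].

**(F1) Allowable sequence.** There is a sweep of P with the following property. When $f_p(\theta)=f_q(\theta)$, the points with smaller values and the points with larger values are those on the two sides of the pseudoline pq.

**(F2) Convex hulls.** For A ⊂ P with |A| ≥ 3, let conv A be the intersection of the closed half-planes of the arrangement that contain A. This is a Jordan region. Its edges are the segments pq, with p,q ∈ A, for which A lies on one closed side of the pseudoline pq.

**(F3) Separation (Farkas' lemma).** If conv A and conv B are disjoint, then some pseudoline through two points of A ∪ B has A and B on opposite closed sides.

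**Lemma 7.** Let $D_1,\dots,D_n$ be pseudo-disks. There is a configuration on a set $P=P_1\cup\dots\cup P_n$ such that, for each i, the set $P_i$ consists of at least three points of $\partial D_i$ lying on no other boundary, and conv $P_i=D_i$.

*Proof.* Start with the arrangement of the boundaries. For i = 1,…,n in turn, we replace $\partial D_i$ by pseudolines whose union contains it. Whenever a new curve passes through a previously chosen point of P other than its two prescribed points, we push it off that point locally. This does not change any number of crossings.

Choose $P_i=\{v_1,\dots,v_m\}$, with m ≥ 3, in cyclic order on $\partial D_i$ and on no other current curve. Take enough points that each boundary arc $v_jv_{j+1}$ contains at most one point of the other curves.

By the extension theorem, add successively curves $L_j$ through ∞, $v_j$ and $v_{j+1}$, with indices mod m. The theorem applies at each step because $L_j$ meets $\partial D_i$ only at $v_j$ and $v_{j+1}$. Each $L_j$ consists of an arc inside $D_i$ and an arc through ∞ outside $D_i$. Replace every inner arc by the corresponding boundary arc $v_jv_{j+1}$, and delete the curve $\partial D_i$.

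We check that the result is an arrangement. An old curve crosses the boundary arc $v_jv_{j+1}$ at most once. Its number of crossings with the discarded inner arc has the same parity, since the two arcs form a closed curve. So its number of crossings with $L_j$ remains even and does not increase. Two new curves gain no common points and still cross at ∞. By parity they have exactly one further common point, which is a crossing.

After all n steps, use the extension theorem to add pseudolines through the remaining pairs of points of P. Each $\partial D_i$ now consists of segments $v_jv_{j+1}$ of pseudolines that miss the interior of $D_i$. By (F2), conv $P_i=D_i$. ∎

For disks and smooth homothets, the extension theorem is unnecessary. One can replace the bodies by fine generic inscribed polygons and use straight lines.

Take the sweep given by (F1), and form the wires of $P_1,\dots,P_n$.

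**Lemma 8.** The wires of i cross the wires of j at most four times. They cross at most twice if $D_i$ and $D_j$ intersect, and never if $D_i$ and $D_j$ are nested. If $D_i$ and $D_j$ are disjoint, then i and j do not overlap.

*Proof.* First consider crossings of two upper wires or of two lower wires. By (F1) and (F2), they correspond to the edges of $K=\operatorname{conv}(P_i\cup P_j)$ with one end in $P_i$ and the other in $P_j$. The number of such edges is even.

Since K contains $D_i\cup D_j$, a vertex of K in $P_i$ lies outside $D_j$, and vice versa. So there are no such edges when the regions are nested. If there were at least four, then ∂K would contain vertices a, b, a′, b′ in this cyclic order, with $a,a'\in\partial D_i\setminus D_j$ and $b,b'\in\partial D_j\setminus D_i$. These two sets are disjoint path-connected subsets of K, which contradicts the Jordan curve theorem. Hence there are at most two crossings of this kind.

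Crossings of an upper wire with a lower wire correspond to the sign changes of $u_i-l_j$ on ℝ/2πℤ. The set where $u_i<l_j$ is the intersection of the open half-circles $\{f_p<f_q\}$ over $p\in P_i$ and $q\in P_j$. It is an arc or is empty, so there are at most two such crossings. By (F1), each gives a pseudoline separating the interiors of $D_i$ and $D_j$. Intersecting pseudo-disks have a common interior point, so for them there are none.

Finally, suppose $D_i$ and $D_j$ are disjoint. By (F3) and (F1), $u_i\le l_j$ at some time. Wires cross wherever they meet, so $u_i<l_j$ at some time. ∎

**Proof of Theorem 1.** By Lemma 8, pairwise overlapping indices form a clique. With k = n−ω, Proposition 4 and Lemma 8 give

$$2k(k+1)\le 4\binom n2-2E-2\nu .$$

Hence

$$E+\nu\le n(n-1)-k(k+1)=(n-k-1)(n+k)=(\omega-1)(2n-\omega).$$

For equality, take ω−1 concentric disks, all containing n−ω+1 pairwise disjoint small disks. Then $E=\nu=\binom{\omega-1}{2}+(\omega-1)(n-\omega+1)$. ∎

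For ω ≥ 2, Theorem 1 shows that every nonempty subfamily has average degree less than 4ω−4. So every subgraph has a vertex of degree at most 4ω−5. This proves the upper bound in Theorem 2.

## 4. Pseudo-disks with minimum degree 4ω−5

Put w = ω−1 ≥ 1. We construct pseudo-disks with clique number at most ω and minimum degree at least 4w−1. The upper bound just proved then forces the clique number to equal ω, and Theorem 2 follows. Call two integers *close* if they are distinct and differ by at most w.

### Reduction to points on a circle

Let C be the circle ℝ/12wℤ, and regard the cylinder C × ℝ as the punctured plane. For each integer t with 1−w ≤ t ≤ L+w, where L is fixed below, we will choose a finite set $S_t\subset C$. Sets with close indices will be disjoint. The components of $C\setminus S_t$, called the *cells* of $S_t$, will have length at most 4w.

For each cell I of $S_t$, take the rectangle I′ × [t, t+w+½], where I′ is a closed arc slightly smaller than I. For different t, the vertical intervals are never nested and have distinct endpoints. So these rectangles are pseudo-disks.

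Intersecting rectangles have close indices, so the clique number is at most w+1. The rectangle of I has degree

$$\sum_{t'\text{ close to }t}\bigl(1+|I\cap S_{t'}|\bigr).$$

The sets $S_1$ and $S_L$ will be translates of the integers. For t ≤ 0 and t > L, let $S_t$ consist of three equally spaced points in generic position. Each of its cells contains 4w points of $S_1$ or of $S_L$ respectively, so the corresponding degree exceeds 4w. It remains to arrange the following.

> (∗) For 1 ≤ t ≤ L, every cell of $S_t$ contains at least 2w−1 points, counted with multiplicity, from the sets $S_{t'}$ with t′ close to t.

### Auxiliary sets of integers

For 1 ≤ q ≤ w, put b = ⌊w/q⌋+1 and

$$T_q=\{s\in\mathbb Z:\ i\le 2b\,(i\bmod b),\ \text{where } i=\lfloor s/q\rfloor\},$$

with residues taken in {0,…,b−1}. This set contains all s ≤ 0 and is bounded above. It also has the following property.

> (T) Let $s\in T_q$. Among the elements of $T_q$ that are close to s and congruent to s mod q, the number above s is at least the number below s minus one.

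Indeed, the candidates are s+qj with 0 < |j| < b. For 1 ≤ j < b, pair j with j−b. Suppose that s+q(j−b) lies in $T_q$ but s+qj does not. Put i = ⌊s/q⌋ and c = (i+j) mod b. Then i+j−b ≤ 2bc < i+j, so |2bc−i| < b. This determines c, and hence j. Thus at most one pair is of this kind, which proves (T).

### The construction

Fix an integer $H>2w+2\max_q\max T_q$, and write $\bar s=H+1-s$. Define

$$\psi_s(x)=sx\quad(s\le0),\qquad \psi_s(x)=\bar s x\quad(s\ge H+1).$$

Let R be the set of rationals with reduced denominator at most w. For 1 ≤ s ≤ H, choose a continuous, piecewise linear, 1-periodic function $\psi_s$ as follows. In a small neighbourhood of each point of R with reduced denominator q, require that:

- $\psi_s(x)\equiv sx \pmod 1$ if $s\in T_q$;
- $\psi_s(x)\equiv\bar s x \pmod 1$ if $\bar s\in T_q$;
- $\psi_s$ is a generic constant otherwise.

Between these neighbourhoods, interpolate generically.

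Say that close integers s and s′ *meet at x* if $\psi_{s'}(x)-\psi_s(x)\in\mathbb Z$. Two close indices outside [1,H] meet only on R. Generic polygonal graphs create only finitely many crossings per period and no triple crossings. Consequently:

1. The set Z of points where some pair meets is 1-periodic, is finite mod 1, and contains R.
2. At a point outside R, each s meets at most one other index.
3. At a point of R with reduced denominator q, close indices s and s′ meet exactly when s ≡ s′ (mod q) and either $s,s'\in T_q$ or $\bar s,\bar s'\in T_q$.

Now take a large integer M > 2w and put L = 2M+H. For 1 ≤ t ≤ L, define

$$\varphi_t(x)=Mx+\beta+\psi_{t-M}(x),\qquad S_t=\{x:\varphi_t(x)\in\mathbb Z\}.$$

These sets are 1-periodic, so they define subsets of C. Also $\varphi_1=\varphi_L=x+\beta$, as required.

The functions $\psi_s$ do not depend on M. So for large M every $\varphi_t$ is increasing, and for 1−w ≤ t−M ≤ H+w each cell of $S_t$ contains at most one point of Z. Choose β so that no $S_t$ meets Z. Then sets with close indices are disjoint.

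### Verification of (∗)

Let (x,x′) be a cell of $S_t$, let t′ ∈ [1,L] be close to t, and put s = t−M and s′ = t′−M. The values $\varphi_t(x)$ and $\varphi_t(x')$ are consecutive integers. So the cell contains exactly $1+\Delta_{s'}$ points of $S_{t'}$, where

$$\Delta_{s'}=\lfloor\psi_{s'}(x')-\psi_s(x')\rfloor-\lfloor\psi_{s'}(x)-\psi_s(x)\rfloor .$$

*Case 1: 1−w ≤ s ≤ H+w.* All 2w indices close to t lie in [1,L], so we need $\sum\Delta_{s'}\ge-1$. The cell contains at most one point of Z, and only indices that meet s there contribute.

If that point is outside R, property 2 gives the bound. If it is in R and $s\in T_q$, each index s′ meeting s contributes the sign of s′−s. Property 3 and (T) then give the bound. The case $\bar s\in T_q$ is symmetric, and otherwise there is no contribution.

*Case 2: s ≤ −w.* Here $\psi_{s\pm j}-\psi_s=\pm jx$ for 1 ≤ j ≤ w, and the cell has length 1/t.

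If j < t, then $\Delta_{s+j}+\Delta_{s-j}=0$, because ⌊jx⌋+⌊−jx⌋ = −1 at both ends of the cell. So $S_{t+j}$ and $S_{t-j}$ together supply two points. If j ≥ t, then $\Delta_{s+j}\ge1$, so $S_{t+j}$ alone supplies at least two points. The total is at least 2w.

*Case 3: s ≥ H+w+1.* This is symmetric to Case 2.

This proves (∗) and completes the proof of Theorem 2. ∎

## 5. Round disks

**Proof of Theorem 3(a).** Take m = n−2(ω−1) pairwise disjoint disks centred on the x-axis. For j = 1,…,ω−1 and a small δ > 0, take the two half-planes y ≥ δ(jx+1) and y ≤ δ(jx−1).

Each half-plane overlaps each of the m disks, and two of the half-planes are disjoint exactly when they have the same j. Replace each half-plane by a sufficiently large disk inside it. The intersection graph is then complete multipartite, with one part of size m and ω−1 parts of size 2. It has clique number ω and 2(ω−1)(n−ω) edges. ∎

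**Proof of Theorem 3(b).** The upper bound is Theorem 2. For the lower bound, uniformly spread equal disks have the required degrees except near the boundary of the family. We correct the boundary by letting the radii grow towards it.

*Local models.* Put $g=\sqrt{15}/4$ and $A(s)=2\pi/(1+\sqrt{1-s^2})$. For 0 ≤ s ≤ g, attach to each point (x,y) with 1+sy > 0 the disk of radius 1+sy centred there. Use the measure

$$d\mu_s=\frac{dx\,dy}{A(s)(1+sy)^2}.$$

Call a closed set of centres a *clique* if its disks pairwise intersect. Call two centres *neighbours* if the interiors of their disks intersect. We claim:

> (M) Cliques have measure at most 1. The neighbours of the origin have measure at least 4. For s = g, this remains true if only neighbours with y < 0 are counted.

We use the isodiametric inequality: in the Euclidean or hyperbolic plane, a set of diameter at most 2a has area at most that of a disk of radius a (see [4]). For s = 0, (M) follows at once.

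For s > 0, regard {y > −1/s} as the hyperbolic plane. Our disks are exactly the hyperbolic disks of radius a = artanh s. The hyperbolic centre lies at height $(y+1/s)\sqrt{1-s^2}$ above the boundary line. Substituting shows that $\mu_s$ is hyperbolic area on these centres, divided by the area 2π(cosh a−1) of one disk. So cliques have measure at most 1, and the neighbours of the origin have measure

$$\frac{\cosh 2a-1}{\cosh a-1}=2(1+\cosh a)\ge4 .$$

The condition y < 0 describes the outside of a horodisk whose boundary passes through the hyperbolic centre of the given disk. It therefore retains at least half of this measure. For s = g we have cosh a = 4, which proves (M).

*A compact family.* For small ε > 0, let r be the even solution of r″ = ε/r with r(0) = 1. Since (r′)² = 2ε ln r, there is Y > 0 with r′(Y) = g. Outside [−Y,Y], continue r linearly instead, with slopes ±g. Put

$$\Lambda=Y+r(Y)/\varepsilon,\qquad \rho(z)=r(|z|-\Lambda),\qquad \Omega=\{z\in\mathbb R^2:\rho(z)\le r(Y)\}.$$

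Attach to each z in the annulus Ω the disk of radius ρ(z) centred at z. Use the measure $d\mu=dz/(A(|\nabla\rho|)\rho^2)$ on Ω. Given η > 0, we claim that for small ε all cliques have measure at most 1+η, and the neighbours of every point have measure at least 4−η.

Suppose this fails along a sequence ε → 0. Choose the offending point, or a point of the offending clique. Apply a similarity so that this point is the origin, its radius is 1, and $\nabla\rho(0)=(0,s_\varepsilon)$ with $s_\varepsilon\ge0$. Pass to a subsequence with $s_\varepsilon\to s$.

The scale-invariant quantity $\rho\|\nabla^2\rho\|$ is O(ε) on bounded sets. Hence ρ → 1+sy in C¹ on compact subsets of {1+sy > 0}.

The function ρ is g-Lipschitz. So if the disk at z meets the disk at the origin, then |z| ≤ 2/(1−g), and ρ ≥ (1−g)/2 on the segment from 0 to z. All such z therefore lie in one fixed compact subset of {1+sy > 0}.

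The set Ω contains every point where |∇ρ| < g or ρ ≤ 1. If s < g, it eventually contains the whole compact set. If s = g, it eventually contains each point of that set with y < 0. By (M) and Fatou's lemma, the measure of the neighbours of the origin has lower limit at least 4.

Any Hausdorff limit of cliques containing the origin is a clique of the model. So, by (M), the measures of such cliques have upper limit at most 1. Both kinds of failure are excluded, and the claim follows.

*Discretisation.* Fix such an ε. Choose finite sets $W_N\subset\Omega$ whose counting measures, divided by N, converge weakly to μ. Limits of cliques are cliques, and being neighbours is an open condition. By compactness of Ω, for large N the disk graph on $W_N$ has clique number at most (1+2η)N and minimum degree at least (4−2η)N.

Given a large ω, take N = ⌊ω/(1+2η)⌋ and add a distant clique of size ω. Since η is arbitrary, (b) follows. ∎

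## 6. What remains open

Theorem 2 is sharp for the colouring number, but we do not claim that it is sharp for χ. The best asymptotic lower bound on χ/ω that I know is 3/2 [11]. For the number of edges alone, Theorems 1 and 3(a) leave an additive gap of ω(ω−1), independent of n.
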